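# The Minimax Rate for Density Estimation under a Composite Generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon and Chae (2024) left open the minimax rate for estimating a $\beta$-smooth density on $\mathbb R^d$ that is generated from uniform noise by a composition of smooth functions of few variables. We determine this rate for sufficiently large architectures. In the Hellinger, $L^1$ and $L^2$ metrics it is $n^{-\beta/(2\beta+d_*)}$ with $d_*=\min\{d,(\beta+1)t_*/\beta_*\}$, where $\beta_*$ and $t_*$ are the smoothness and the number of arguments of the hardest component. The dependence on $\beta$, which had been attributed to the variational autoencoder (VAE), is therefore intrinsic. When $d_*<d$, a VAE-type estimator with a one-dimensional latent variable attains the rate up to a logarithmic factor, after a deblurring step if $\beta>2$. Linear estimators gain nothing from the structure. For invertible generators we find a second minimax rate, which does not involve $\beta$, and a VAE-type estimator nearly attains that one too.

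## 1 INTRODUCTION

Let $X_1,\dots,X_n$ be independent observations from an unknown density $p_0$ on $\mathbb R^d$. A deep generative model estimates $p_0$ through the law of $\hat g(Z)$, where $Z$ is noise and $\hat g$ is a fitted network. Such models nearly attain the minimax rate $n^{-\beta/(2\beta+d)}$ over Hölder classes, and Kwon and Chae (2024) showed that a shallow VAE-type model already does so. Kernel estimators are also optimal there, so an advantage of deep models can appear only on smaller classes.

For this reason Kwon and Chae proposed *structured density estimation*: $p_0$ is $\beta$-smooth, and its generator is a composition of smooth functions of few variables. For $\beta\le2$ they derived the upper bound
$$n^{-\beta\beta_*/\{2\beta\beta_*+(\beta+1)t_*\}}\log n \tag{1.1}$$
for a VAE-type estimator. They left the minimax rate open, as well as any gain from smoothness beyond $\beta=2$. They regarded the presence of $\beta$ in (1.1) as a possible limitation of the VAE and suggested that normalizing flows might remove it.

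We answer these questions as follows.

1. For large enough architectures and every $\beta>0$, the minimax rate is the better of the classical rate and (1.1) without the logarithm (Theorem 3.1). No estimator can remove the dependence on $\beta$.
2. A VAE-type estimator attains (1.1) up to logarithms for every $\beta$, with a deblurring step if $\beta>2$ (Theorem 3.2).
3. On the same class, linear estimators cannot beat $n^{-\beta/(2\beta+d)}$ in $L^2$ (Theorem 3.3).
4. If the generator is invertible, a rate free of $\beta$ is minimax, and the VAE-type estimator nearly attains it (Theorem 4.1).

What removes $\beta$ is thus invertibility of the true generator, not the choice between flows and VAEs. The main new ingredient is the lower bound. It uses smooth generators whose laws oscillate on a much finer scale than their smoothness would suggest.

Composite functions have been studied in regression by Schmidt-Hieber (2020), among others. Chae et al. (2023) and Lee et al. (2022) used them as generators and gave non-matching bounds in the Wasserstein metric, with no assumption on a density. Without composite structure, optimal rates for smooth generators are known in the Wasserstein metric (Stéphanovitch et al., 2024) and, for invertible maps, in Hellinger-type losses (Wang and Marzouk, 2022; Puchkin et al., 2024). Bos and Schmidt-Hieber (2024), Vandermeulen et al. (2024) and Kwon et al. (2026) impose structure on the density itself, which is a different assumption. We know of no earlier matching bounds for the problem of Kwon and Chae.

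Section 2 describes the model and the estimator. Section 3 contains the main results, Section 4 treats invertible generators, and Section 5 concludes. Proofs are in the appendices.

### 1.1 Notations and Definitions

We write $d_H(p,q)=\|\sqrt p-\sqrt q\|_2$, $\chi^2(p,q)=\int(p-q)^2/q$, and $\mathrm{KL}$ for the Kullback–Leibler divergence. The density of $N(0,\sigma^2I_d)$ is $\phi_\sigma$, and $\mathcal N$ denotes a covering number. Constants $C,c$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $n$.

The class $\mathcal C^\beta(\tau)$ consists of functions on a Euclidean space whose derivatives of order at most $r=\lceil\beta\rceil-1$ are bounded by $\tau$, and whose derivatives of order $r$ are $(\beta-r)$-Hölder with constant $\tau$. For any $\lambda\ge1$,
$$\|D^kf\|_\infty\le C\lambda^{|k|-\beta}\ \text{ for all }|k|\le\lceil\beta\rceil\quad\Longrightarrow\quad f\in\mathcal C^\beta(C'), \tag{1.2}$$
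with $C'$ independent of $\lambda$. For a class $\mathcal D$ of densities, let
$$\mathcal R_n(\mathcal D)=\inf_{\hat p}\sup_{p_0\in\mathcal D}\{\mathbb E\,\mathrm{dist}^2(\hat p,p_0)\}^{1/2}.$$
Statements about $\mathcal R_n$ hold for each of the Hellinger, $L^1$ and $L^2$ metrics.

## 2 COMPOSITE GENERATORS AND A LIKELIHOOD APPROACH

Let $U$ be uniform on $[0,1]^{d_0}$. Let $\mathcal F=\mathcal F(q,\mathbf v,\mathbf t,\boldsymbol\beta,\tau)$ be the class of maps
$$g=h_q\circ\cdots\circ h_0,\qquad h_i:\mathbb R^{v_i}\to\mathbb R^{v_{i+1}},\quad v_0=d_0,\quad v_{q+1}=d.$$
Each component of $h_i$, called a *gate*, depends on at most $t_i$ coordinates and belongs to $\mathcal C^{\beta_i}(\tau)$. Here $\beta_i>1$ and $\tau\ge1$, so the maps in $\mathcal F$ are uniformly Lipschitz. Let $i_*$ be a maximizer of $t_i/\beta_i$, and put $t_*=t_{i_*}$ and $\beta_*=\beta_{i_*}$.

The fitted model has a one-dimensional latent variable, whatever $d_0$ is. For $g:[0,1]\to\mathbb R^d$, set
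$$p_{g,\sigma}(x)=\int_0^1\phi_\sigma(x-g(z))\,dz.$$
Let $\mathcal G(N)$ be the class of ReLU networks $[0,1]\to\mathbb R^d$ with at most $\widetilde C\log n$ layers, at most $\widetilde CN\log n$ hidden units and nonzero parameters, and parameters bounded by $n^{\widetilde C}$. Here $\widetilde C$ is a sufficiently large constant. A *sieve MLE*, or VAE-type estimator, is any $\hat g\in\mathcal G(N)$ whose log-likelihood $\sum_i\log p_{\hat g,\sigma}(X_i)$ is within $1$ of the supremum over $\mathcal G(N)$.

## 3 MAIN RESULTS

### 3.1 Assumptions on the True Density

Theorems 4.1 and 4.2 of Kwon and Chae (2024) take $d_0=d$ and a density that is continuous on all of $\mathbb R^d$. These two conditions are incompatible, as Stéphanovitch et al. (2024) also remark for pushforwards of the cube.

Indeed, if $d_0=d$ and $g$ is Lipschitz, then $P(\|g(U)-x\|\le r)\ge cr^d$ for all small $r$ and all $x$ in the compact range of $g$. A continuous density would be bounded below on this range and would vanish outside it, which is impossible.

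There are two natural repairs. In this section we keep global smoothness and allow $d_0>d$. In Section 4 we keep $d_0=d$ and work on the cube. We place the smoothness on $\sqrt{p_0}$, as is usual for the Hellinger metric, and this replaces the tail conditions of Kwon and Chae.

**(Smoothness)** $\sqrt{p_0}\in\mathcal C^\beta(\tau)$, where $\beta>0$.

**(Structured generator)** $p_0$ is the density of $g_0(U)$ for some $g_0\in\mathcal F$.

Let $\mathcal D$ be the class of such densities. The lower bounds also need room in the architecture. Below, $k_0$ and $q_0$ are integers that depend only on $d$, $\lceil\beta\rceil$, $\beta_0$ and $\beta_*$.

**(Architecture)** $t_*\le d$; $v_i\ge k_0$ for $0\le i\le q$; $t_i\ge2$ for $i\notin\{0,i_*\}$; and $q_0\le i_*\le q-2$ for some choice of the maximizer $i_*$.

If all layers have the same $(\beta_i,t_i)$ with $2\le t_i\le d$, this says only that the depth, the widths and the latent dimension exceed fixed constants. Define
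$$\kappa=\frac{(\beta+1)t_*}{\beta_*},\qquad d_*=\min\{d,\kappa\}.$$

### 3.2 The Minimax Rate

**Theorem 3.1.** *For every architecture, $\mathcal R_n(\mathcal D)\lesssim n^{-\beta/(2\beta+d_*)}$. If (Architecture) holds and $\tau$ is large enough, then*
$$\mathcal R_n(\mathcal D)\asymp n^{-\beta/(2\beta+d_*)}.$$

For $\kappa\le d$ the rate equals $n^{-\beta_*/\{2\beta_*+t_*(1+1/\beta)\}}$. It is the regression rate for $\mathcal F$ with $t_*$ inflated by the factor $1+1/\beta$. Its exponent tends to zero with $\beta$, however smooth the gates are. For $\kappa\ge d$, the structure does not help at all.

The square root in (Smoothness) is not essential. The same $L^1$ rate holds if one assumes $p_0\in\mathcal C^\beta(\tau)$ instead (Remark B.1).

We outline the lower bound. Suppose that mass is displaced by $M^{-\beta-1}$ within cells of side $1/M$. This changes the density by $M^{-\beta}$, the most that its smoothness allows. A single gate can store $M^\kappa$ independent displacements of that size, and there are about $M^d$ cells. The claimed rate follows if the generator can route $M^{d_*}$ stored values to distinct groups of cells.

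To do this, the generator must compute the index of a cell while remaining smooth. We construct a sum $Y$ of smooth univariate functions of the latent coordinates that lies *exactly* on the grid $M^{-1}\mathbb Z^d$ with high probability. The idea comes from Whitney's (1935) smooth function with an interval of critical values, together with digit interleaving as in Kolmogorov's (1957) superposition theorem. A generic projection of $Y$ then gives the address at which the gate is read.

Continuity forces some mass off the grid, and this mass could destroy the smoothness of the density. We show that the Fourier transform of $Y$ decays polynomially away from $M\mathbb Z^d$. B-spline noise at scale $1/M$ removes the remaining peaks, so the density is smooth uniformly in $M$.

### 3.3 Convergence Rate of a Sieve MLE

Let $\mathcal H$ be the set of all densities supported in $[-\tau,\tau]^d$ that satisfy (Smoothness). It contains $\mathcal D$ and does not involve the composite structure.

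**Theorem 3.2.** *Let $\sigma=n^{-1/(2\beta+\kappa)}$ and $N=\sigma^{-\kappa}$. Define $\hat p$ in either of the following ways.*

*(i) If $\beta\le2$, let $\hat p=p_{\hat g,\sigma}$, where $\hat g$ is a sieve MLE over $\mathcal G(N)$.*

*(ii) For any $\beta>0$, let $\hat g$ be a sieve MLE over $\mathcal G(N)$ computed from $X_i+\sigma\epsilon_i$, with independent standard normal vectors $\epsilon_i$. Let $\hat p$ minimize $d_H(\phi_\sigma*p,\,p_{\hat g,\sigma})$ over $p\in\mathcal H$.*

*Then, for every architecture and all large $n$,*
$$\sup_{p_0\in\mathcal D}\mathbb E\,d_H^2(\hat p,p_0)\lesssim n^{-2\beta/(2\beta+\kappa)}(\log n)^3.$$

Part (i) follows the argument of Kwon and Chae, and Theorem 3.1 shows that it is nearly optimal when $\kappa\le d$. Part (ii) removes the saturation at $\beta=2$. Data perturbation was introduced in this context by Chae et al. (2023). The new point is that the blur can be undone at an optimal Hellinger cost (Lemma B.1).

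### 3.4 Linear Estimators

An estimator is *linear* if $\hat p(x)=n^{-1}\sum_i\mathcal K_n(x,X_i)$ for a deterministic kernel $\mathcal K_n$. This includes kernel, histogram and orthogonal series estimators with any deterministic tuning.

**Theorem 3.3.** *If (Architecture) holds and $\tau$ is large enough, every linear estimator satisfies*
$$\sup_{p_0\in\mathcal D}\mathbb E\|\hat p-p_0\|_2^2\gtrsim n^{-2\beta/(2\beta+d)}.$$

For example, let $d=100$, $\beta=1$, and $(\beta_i,t_i)=(3,2)$ in every layer. The minimax rate is $n^{-3/10}$, while linear estimators are no faster than $n^{-1/102}$. Separations of this kind are known for Besov densities (Donoho et al., 1996) and in regression (Suzuki and Nitanda, 2021).

## 4 INVERTIBLE GENERATORS

Now let $d_0=d$, and replace (Smoothness) by the following condition.

**(Invertibility)** $g_0$ is a bijection of $[0,1]^d$ that maps each facet onto itself, and $\det Dg_0\ge1/\tau$ on the cube.

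Let $\mathcal D_{\rm inv}$ be the class of densities generated by such $g_0\in\mathcal F$.

**Theorem 4.1.** *Suppose that $\beta_i\ge2$ and $t_i\le d\le v_i$ for all $i$, and that $\tau$ is large enough. Let $\kappa'=\max_it_i/(\beta_i-1)$. Then*
$$\mathcal R_n(\mathcal D_{\rm inv})\asymp n^{-1/(2+\kappa')}.$$
*For $\sigma=1/n$, $N=n^{\kappa'/(2+\kappa')}$ and all large $n$, a sieve MLE over $\mathcal G(N)$ satisfies*
$$\sup_{p_0\in\mathcal D_{\rm inv}}\mathbb E\,d_H^2(p_{\hat g,\sigma},p_0)\lesssim n^{-2/(2+\kappa')}(\log n)^3.$$

When $\beta<\min_i\beta_i-1$, we have $\kappa'<\kappa/\beta$, so this rate is polynomially faster than that of Theorem 3.1. The VAE-type estimator reaches it because a ReLU network can imitate a spline flow to polynomial accuracy at logarithmic cost. The noise level can then be made so small that the convolution bias is negligible.

## 5 CONCLUSIONS

For large composite architectures, the minimax rate is governed by $d_*=\min\{d,(\beta+1)t_*/\beta_*\}$. Whenever $d_*<d$, likelihood-based generative models are nearly optimal and linear methods are not.

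Several cases remain open. Our lower bound uses a latent dimension of order $d\lceil\beta\rceil\max(\beta_0,\beta_*)^4$, and it does not cover a hardest layer that occurs only near the input or the output. We have not determined the rate for invertible generators whose densities are smoother than the gates guarantee. We also do not know whether deblurring is necessary for $\beta>2$. Finally, our estimators are tuned with known parameters, and we make no claim about computation.

## A PROOFS OF THE LOWER BOUNDS IN THEOREMS 3.1 AND 3.3

Set
$$A=\lceil\max(\beta_0,\beta_*)\rceil,\quad b=\lceil\beta\rceil,\quad m=2b+1,\quad J=2A^2,\quad J'=2J(b+2),\quad B=2^J.$$
Let $M=B^I$ for an integer $I\ge1$. A small constant $\theta\in(0,1)$ is fixed in (A.4). No constant depends on $I$.

### A.1 A Smooth Function Concentrated on a Grid

Divide $[0,1]$ into $2^I$ *plateaus* of equal length, labelled by $a\in\{0,1\}^I$ in lexicographic order and separated by *gaps*. A gap has level $i$ if the labels on its two sides first differ in position $i$, and its length is then $\theta4^{-i}$. There are $2^{i-1}$ gaps of level $i$, so the gaps have total length at most $\theta$.

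Let $S$ be the distribution function with $S'(u)\propto u^A(1-u)^A$ on $[0,1]$. Given values $c_a\in[0,1]$, their *interpolant* equals $c_a$ on plateau $a$, is an affine rescaling of $S$ on each gap, and is constant on each side of $[0,1]$. It is $A$ times continuously differentiable. If the jump across every gap of level $i$ is at most $4^{-Ai}$, then its derivatives up to order $A$ are bounded by $C\theta^{-A}$.

Let $\Phi$ be the interpolant of $c_a=\sum_{i\le I}a_iB^{-i}$. Its jumps at level $i$ lie in $[B^{-i}/2,B^{-i}]$, so this bound applies. With independent uniform variables $Z_r$, put
$$V=\sum_{r=0}^{J-1}2^r\Phi(Z_r)\in[0,1].$$
Given that all $Z_r$ fall on plateaus, $V$ has $I$ independent uniform digits in base $B$. It is then uniform on $\{0,1/M,\dots,1-1/M\}$.

Let $Y$ have $d$ independent coordinates, each a sum of $J'$ independent copies of $V$. Denote the $dJJ'$ underlying uniform variables by $Z_\nu$. If all of them fall on plateaus, then
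$$Y\in\Gamma:=M^{-1}\mathbb Z^d\cap[0,J']^d.$$
Let $\xi$ be independent of $(Z_\nu)$, with $d$ independent coordinates, each a sum of $m$ uniform variables. Its density $\psi$ is a product of B-splines.

**Lemma A.1.** *The density of $Y+\xi/M$ has continuous derivatives up to order $b$, bounded by $C$. Also, $P(Y\in Q)\le Cr^d$ for every cube $Q$ of side $r\ge1/M$.*

*Proof.* Integrating by parts on $[\varepsilon,1/2]$ and $[1/2,1-\varepsilon]$, where $S'$ is monotone, gives
$$\Big|\int_0^1e^{\mathrm i\lambda S(u)}du\Big|\le2\varepsilon+\frac{C}{|\lambda|\varepsilon^A}.$$
Hence this integral is at most $C\min(1,|\lambda|^{-1/(A+1)})\le C|\lambda|^{-1/(2J)}$. The gaps therefore contribute to $\mathbb Ee^{2\pi\mathrm i\zeta\Phi(Z_0)}$ at most
$$C\sum_i2^{-i}(|\zeta|B^{-i})^{-1/(2J)}=C|\zeta|^{-1/(2J)}\sum_i2^{-i/2}\le C|\zeta|^{-1/(2J)}.$$

The characteristic function of $V$ is a product of $J$ factors of this type. By telescoping, it differs by at most $C|\zeta|^{-1/(2J)}$ from the contribution of the event that all $Z_r$ fall on plateaus. Let $\langle\zeta\rangle\le|\zeta|$ be the distance from $\zeta$ to $M\mathbb Z$. The plateau contribution is bounded by
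$$\Big|M^{-1}\sum_{j=0}^{M-1}e^{2\pi\mathrm i\zeta j/M}\Big|\le\frac1{2\langle\zeta\rangle}.$$
Thus $|\mathbb Ee^{2\pi\mathrm i\zeta V}|\le C(1+\langle\zeta\rangle)^{-1/(2J)}$, and $|\mathbb Ee^{2\pi\mathrm i\zeta Y_1}|\le C(1+\langle\zeta\rangle)^{-b-2}$.

The characteristic function of $\xi_1/M$ has modulus
$$\Big|\frac{\sin(\pi\zeta/M)}{\pi\zeta/M}\Big|^m\le\Big(\frac{\langle\zeta\rangle}{|\zeta|}\Big)^m.$$
For $|\zeta-lM|\le M/2$ we have $\langle\zeta\rangle/|\zeta|\le2/(1+|l|)$. Since $m\ge b+2$, it follows for $0\le j\le b$ that
$$\int|\zeta|^j\big|\mathbb Ee^{2\pi\mathrm i\zeta(Y_1+\xi_1/M)}\big|d\zeta\le C\sum_{l\in\mathbb Z}\frac1{(1+|l|)^2}\int\frac{du}{(1+|u|)^2}\le C.$$
Fourier inversion and independence of the coordinates prove the first claim. The second follows because $Y\in Q$ implies $Y+\xi/M\in Q+[0,m/M]^d$. ∎

### A.2 A Family of Structured Densities

Fix a nonzero $H\ge0$ that is a product of $d$ functions in $C_c^\infty(0,1)$, and put $\gamma=\mathbb EH(\xi)>0$. For $|s|\le s_0$, with $s_0$ small, the map $x\mapsto x+sH(x)e_1$ is a diffeomorphism equal to the identity outside $\operatorname{supp}H$. Let $\psi_s$ be the density of $\xi+sH(\xi)e_1$.

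On $(0,1)^d$, $\psi$ is a positive polynomial. Hence $\psi_s(x)-\psi(x)$ is smooth in $(s,x)$ and vanishes for $x\notin\operatorname{supp}H$, and $\psi_s$ is bounded below on $\operatorname{supp}H$. Consequently, for $|k|\le b$,
$$\|D^k(\psi_s-\psi)\|_\infty\le C|s|,\qquad\chi^2(\psi_s,\psi_{s'})\le C_1^2(s-s')^2,\qquad\|\psi_s-\psi_{s'}\|_1\le C_1|s-s'|. \tag{A.1}$$
Neither $\gamma$ nor $C_1$ depends on $\theta$. For $T(x)=x_11_{(0,1)^d}(x)$ we have exactly
$$\int T(\psi_s-\psi_{s'})=\gamma(s-s'). \tag{A.2}$$

Let $\xi'$ be an independent copy of $\xi$. Let $W\in[0,1]$ be a fixed smooth function of one more uniform variable, with $P(W=0)\ge1-\theta$ and $P(W=1)>0$. Put $R=12(J'+m+1)$. For a function $s$ of $(Z_\nu)$ with $|s|\le\min(s_0,M^{-\beta})$, let $p^s$ be the density of
$$X=X'+WR\Big(\xi'-\frac m2\mathbf 1\Big),\qquad X'=Y+\frac{\xi+sH(\xi)e_1}{M}. \tag{A.3}$$
The term involving $W$ serves only to make $\sqrt{p^s}$ smooth.

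Call $s$ *admissible* if, in addition, $s=MG(u)$ with $G\in\mathcal C^{\beta_*}(C)$ and $u\in\mathbb R^{t_*}$ of the form $u_j=\sum_\nu f_{j\nu}(Z_\nu)$. Here each $f_{j\nu}$ must have derivatives up to order $A$ bounded by $C$.

**Lemma A.2.** *Under (Architecture), if $\tau$ is large enough, then $p^s\in\mathcal D$ for every admissible $s$ and every $M$.*

*Proof.* *The generator.* Formula (A.3) uses $d(JJ'+2m)+1$ uniform variables. Layer $0$ computes $\Phi(Z_\nu)$, $f_{j\nu}(Z_\nu)$ and $W$, and copies the other inputs. The next layers compute $u$, $H(\xi)$ and $Y+\xi/M+WR(\xi'-\frac m2\mathbf 1)$. They use products and bounded linear combinations of two arguments, and the fixed univariate factors of $H$. The required width $k_0$ and depth $q_0$ depend only on $d$, $b$ and $A$.

Layer $i_*$ computes $G(u)$. The following layer multiplies it by $H(\xi)$, and the one after adds the product to the first coordinate. Identity gates fill the remaining positions. All intermediate values are bounded uniformly in $M$. After multiplication by fixed smooth cutoffs, every gate of layer $i$ therefore lies in $\mathcal C^{\beta_i}(\tau)$.

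*Smoothness.* The density of $X'$ is the density in Lemma A.1 plus
$$x\mapsto\mathbb E\big[M^d(\psi_s-\psi)(M(x-Y))\big].$$
By (A.1) and Lemma A.1, the derivatives of order $j\le b$ of this term are bounded by
$$CM^{j-\beta}M^dP\big(Y\in x-[0,1/M]^d\big)\le CM^{j-\beta}.$$
So the density of $X'$ belongs to $\mathcal C^\beta(C)$, by (1.2).

Write $p^s=p_1+p_2$ for the contributions of $\{W>1/2\}$ and $\{W\le1/2\}$. The function $p_2$ is a mixture of translates of the density of $X'$, so $p_2\in\mathcal C^\beta(C)$. Since $X'\in[0,J'+m]^d$, it is supported in $[-Rm/4,\,J'+m+Rm/4]^d$. Let $\Omega$ be this cube enlarged by $1$ in every direction. For $x\in\Omega$ we have $\|x-X'\|_\infty\le Rm/3$, so the event $\{W=1\}$ gives $p_1\ge c$ on $\Omega$.

The univariate B-spline is positive on $(0,m)$ and vanishes as a pure power of order $2b$ at both endpoints. Hence $|D^k\psi|\le C\psi^{1-|k|/(2b)}$ for $|k|\le b$. This is a flatness condition in the sense of Ray and Schmidt-Hieber (2017). The function $p_1$ is a mixture of translates of $\psi$ dilated by factors in $[R/2,R]$, so Jensen's inequality gives the same bound for $p_1$. By Faà di Bruno's formula, for $|k|\le b$ and $0<\varepsilon\le1$,
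$$|D^k\sqrt{p_1+\varepsilon}|\le C(p_1+\varepsilon)^{1/2-|k|/(2b)}\le C.$$
Letting $\varepsilon\to0$ shows that $\sqrt{p_1}\in\mathcal C^\beta(C)$. Finally,
$$\sqrt{p^s}=\sqrt{p_1}+\frac{p_2}{\sqrt{p_1+p_2}+\sqrt{p_1}}.$$
The last term lies in $\mathcal C^\beta(C)$, because $p_1\ge c$ within distance $1$ of the support of $p_2$. ∎

Let $\mathcal E$ be the event that $W=0$ and all $Z_\nu$ fall on plateaus. Then $P(\mathcal E^c)\le(dJJ'+1)\theta$. Fix $\theta$ so that
$$(\gamma+C_1)P(\mathcal E^c)\le\gamma/4. \tag{A.4}$$
For $w:\Gamma\to[-1,1]$, define $T_w(x)=\sum_{y\in\Gamma}w(y)T(M(x-y))$. The summands have disjoint supports in $[0,J'+1]^d$, so $|T_w|\le1$.

**Lemma A.3.** *For admissible $s$ and $s'$, we have $\chi^2(p^s,p^{s'})\le C_1^2\,\mathbb E(s-s')^2$ and*
$$\Big|\int T_w(p^s-p^{s'})-\gamma\,\mathbb E[w(Y)(s-s')1_{\mathcal E}]\Big|\le C_1\mathbb E[|s-s'|1_{\mathcal E^c}].$$

*Proof.* Condition on $(Z_\nu)$, $W$ and $\xi'$. The two conditional laws of $X$ are images of $\psi_s$ and $\psi_{s'}$ under the same affine map. The first claim follows from (A.1) and joint convexity of $\chi^2$. On $\mathcal E$, the conditional expectations of $T_w(X)$ differ by $\gamma w(Y)(s-s')$, by (A.2). Off $\mathcal E$, they differ by at most $C_1|s-s'|$. ∎

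### A.3 Proof of the Lower Bound in Theorem 3.1

Write $t=t_*$ and $\delta=M^{-d_*/t}$. Then $\delta^t\ge M^{-d}$ and $\delta^{\beta_*}\ge M^{-\beta-1}$.

*Step 1: addresses.* Let $Y'$ be an independent copy of $Y$. We claim that some matrix $L\in[0,1]^{t\times d}$ satisfies
$$P\big(\|L(Y-Y')\|_\infty\le\delta\big)\le CM^{-d_*}. \tag{A.5}$$
If $t=d$, take the identity and apply Lemma A.1. If $t<d$, we use the energy argument of Kaufman (1968). For $L$ with independent uniform entries and $y\ne0$, we have $P(\|Ly\|_\infty\le\delta)\le(2\delta/\|y\|_\infty)^t$. By Lemma A.1, the average over $L$ of the left side of (A.5) is at most
$$CM^{-d}+C\delta^t\sum_{j\ge0:\,2^j\le J'M}(2^j/M)^{d-t}\le C\delta^t.$$
This proves the claim.

Take $\varphi\in C_c^\infty((0,1)^t)$ with $0\le\varphi\le1$ and $\int\varphi\ge1/2$. For $a\in\mathbb Z^t$, set
$$Q_a=u_0+\delta(a+[0,1)^t),\qquad\varphi_a(u)=\varphi\big((u-u_0)/\delta-a\big),\qquad\pi_a=P(LY\in Q_a).$$
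By averaging over $u_0\in[0,\delta]^t$, we can choose $u_0$ with $\sum_a\mathbb E\varphi_a(LY)\ge1/2$. We keep only the finitely many $a$ with $\pi_a>0$. By (A.5) and the Cauchy–Schwarz inequality,
$$\sum_a\pi_a^{3/2}\le\Big(\sum_a\pi_a^2\Big)^{1/2}\le CM^{-d_*/2}. \tag{A.6}$$

*Step 2: hypotheses.* Let $\eta=c_0M^{-\beta}$ with $0<c_0\le\min(1,s_0)$. For $\omega=(\omega_a)$ with entries in $\{0,1\}$, put
$$s_\omega=\eta\sum_a\omega_a\varphi_a(LY).$$
The gate $G=\eta M^{-1}\sum_a\omega_a\varphi_a$ satisfies $\|D^kG\|_\infty\le C\delta^{\beta_*-|k|}$. By (1.2), $s_\omega$ is admissible, so $p_\omega:=p^{s_\omega}$ belongs to $\mathcal D$.

Let $T_a=T_w$ with $w(y)=1\{Ly\in Q_a\}$. Then $\sum_a|T_a|\le1$. Suppose that $\omega$ and $\omega'$ differ only at $a$, with $\omega_a=1$. Lemma A.3 gives
$$\int T_a(p_\omega-p_{\omega'})\ge\Delta_a:=\eta\big\{\gamma\,\mathbb E\varphi_a(LY)-(\gamma+C_1)\mathbb E[\varphi_a(LY)1_{\mathcal E^c}]\big\}.$$
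Here $\Delta_a\le\gamma\eta\pi_a$, and $\sum_a\Delta_a\ge\gamma\eta/4$ by (A.4). The same lemma bounds the total variation distance between the two laws of the sample by
$$\sqrt n\,d_H(p_\omega,p_{\omega'})\le C_1\eta\sqrt{n\pi_a}.$$

*Step 3: Assouad's argument.* For any estimator $\hat p$, the two-point inequality yields
$$\mathbb E_\omega\Big|\int T_a(\hat p-p_\omega)\Big|+\mathbb E_{\omega'}\Big|\int T_a(\hat p-p_{\omega'})\Big|\ge\Delta_a-\gamma C_1\eta^2\sqrt n\,\pi_a^{3/2}.$$
Average over $\omega$, sum over $a$, and use (A.6):
$$\max_\omega\mathbb E_\omega\int_{[0,J'+1]^d}|\hat p-p_\omega|\ge\frac{\gamma\eta}8-C\eta^2\sqrt{nM^{-d_*}}.$$
Choose the smallest $I\ge1$ with $M^{2\beta+d_*}\ge n$. Then $\eta\sqrt{nM^{-d_*}}\le c_0$. For small $c_0$, the right side is at least $\gamma\eta/16\asymp n^{-\beta/(2\beta+d_*)}$. The integral on the left is bounded by a constant multiple of each of the three metrics, which completes the proof. ∎

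### A.4 Proof of Theorem 3.3

Choose the smallest $I\ge1$ with $M^{2\beta+d}\ge n$, and let $\eta=\min(1,s_0)M^{-\beta}$. For $\ell\in\{0,\dots,M-1\}^d$, put $w_\ell(y)=\cos(2\pi\ell\cdot y-\pi/4)$. Write $\operatorname{avg}$ for the average over $\ell$. For $y,y'\in\Gamma$,
$$\operatorname{avg}\,w_\ell(y)w_\ell(y')=\tfrac12\,1\{y-y'\in\mathbb Z^d\}. \tag{A.7}$$

We have $\ell\cdot Y=\sum_\nu\lambda_\nu\Phi(Z_\nu)$ for some integers $\lambda_\nu$. Let $f_\nu$ be the interpolant whose value on plateau $a$ is $4^{-AI}$ times the fractional part of $\lambda_\nu c_a$. Its jumps are at most $4^{-AI}$, so its derivatives up to order $A$ are bounded. Define
$$s_\ell=\eta\cos\Big(2\pi4^{AI}\sum_\nu f_\nu(Z_\nu)-\frac\pi4\Big).$$
Since $4^{AI}=M^{1/A}$ and $A\ge\beta_*$, (1.2) shows that $s_\ell$ is admissible. On $\mathcal E$ it equals $\eta w_\ell(Y)$.

Let $T_\ell=T_{w_\ell}$ and $\Delta_\ell=p^{s_\ell}-p^0$, where $p^0$ corresponds to $s=0$. Lemma A.3, (A.4) and (A.7) give
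$$\operatorname{avg}\int T_\ell\Delta_\ell\ge\gamma\eta/4,\qquad\int\Delta_\ell^2/p^0\le C_1^2\eta^2.$$
For $f\in L^2$, put $f_y=\int T(M(x-y))f(x)\,dx$. Each $y\in\Gamma$ is congruent modulo $\mathbb Z^d$ to at most $(J'+1)^d$ points of $\Gamma$. So (A.7) also gives
$$\operatorname{avg}\Big(\int T_\ell f\Big)^2\le C\sum_{y\in\Gamma}f_y^2\le CM^{-d}\|f\|_2^2. \tag{A.8}$$

Let $r^2<\infty$ be the maximal risk of a linear estimator, and set $K_\ell(x')=\int T_\ell(x)\mathcal K_n(x,x')\,dx$. Then $\int T_\ell\hat p=n^{-1}\sum_iK_\ell(X_i)$. Under both $p^0$ and $p^{s_\ell}$, the bias of this statistic is at most $\|T_\ell\|_2\,r\le Cr$. Hence
$$\frac{\gamma\eta}4-Cr\le\operatorname{avg}\int K_\ell\Delta_\ell\le C_1\eta\,\{\operatorname{avg}\operatorname{Var}_{p^0}K_\ell\}^{1/2}.$$
Applying (A.8) to $f=\hat p-p^0$ gives $\operatorname{avg}\operatorname{Var}_{p^0}K_\ell\le CnM^{-d}r^2$. Since $\eta\sqrt{nM^{-d}}\le1$, we obtain $r\gtrsim\eta\asymp n^{-\beta/(2\beta+d)}$. ∎

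## B PROOFS OF THE UPPER BOUNDS IN THEOREMS 3.1 AND 3.2

We use five known facts.

**(F1)** On a bounded cube in $\mathbb R^t$, $\log\mathcal N(\epsilon,\mathcal C^\alpha(\tau),\|\cdot\|_\infty)\lesssim\epsilon^{-t/\alpha}$ (Kolmogorov and Tikhomirov, 1961).

**(F2)** If $\max\{1,\log\mathcal N(\epsilon,\mathcal D,d_H)\}\le n\epsilon^2$, some estimator with values in $\mathcal D$ has maximal squared Hellinger risk at most $C\epsilon^2$ (Birgé, 1983).

**(F3)** Every $g_0\in\mathcal F$ is uniformly approximated on $[0,1]^{d_0}$, within any $\rho\le1/2$, by a ReLU network with parameters in $[-1,1]$, depth $O(\log(1/\rho))$, width $O(\rho^{-t_*/\beta_*})$ and $O(\rho^{-t_*/\beta_*}\log(1/\rho))$ nonzero parameters (Schmidt-Hieber, 2020; Chae et al., 2023, Lemma 5).

**(F4)** If $1\le N\le n$ and $\log(1/\rho)\lesssim\log n$, then $\log\mathcal N(\rho,\mathcal G(N),\|\cdot\|_\infty)\lesssim N\log^3n$. This is Lemma 5 of Schmidt-Hieber (2020), after rescaling the parameters by the homogeneity of the ReLU.

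**(F5)** $\mathrm{KL}(p,q)\le C(1+\log\|p/q\|_\infty)\,d_H^2(p,q)$ (Birgé and Massart, 1998).

Also, if $X\sim P$ and $X'\sim P'$ can be coupled with $\|X-X'\|_\infty\le\rho$, convexity gives
$$d_H^2(\phi_\sigma*P,\phi_\sigma*P')\le\mathrm{KL}(\phi_\sigma*P,\phi_\sigma*P')\le\frac{d\rho^2}{2\sigma^2}. \tag{B.1}$$

The next lemma is a Hellinger counterpart of the interpolation argument of Chae and Walker (2020). It needs no lower bound on the densities.

**Lemma B.1.** *For $p,q\in\mathcal H$ and $0<\sigma\le1$,*
$$d_H(p,q)\lesssim\sigma^\beta+d_H(\phi_\sigma*p,\phi_\sigma*q).$$
*If $\beta\le2$, then also $d_H(p,\phi_\sigma*p)\lesssim\sigma^\beta$.*

*Proof.* Fix $x$, and put $f(y)=\sqrt{p(x+\sigma y)}$ and $h(y)=\sqrt{q(x+\sigma y)}$. Let $u$ and $v$ be their Taylor polynomials at $0$ of degree $r=\lceil\beta\rceil-1$, so that $|f-u|+|h-v|\le C\sigma^\beta\|y\|^\beta$. Write $\|\cdot\|_*$ for the norm of $L^2(\phi_{\sqrt2})$, and set
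$$\Sigma^2=\|f\|_*^2+\|h\|_*^2,\qquad\Delta=\sqrt{\phi_\sigma*p}-\sqrt{\phi_\sigma*q},$$
$$E(x)^2=\sum_{|k|\le2r}\int\Delta^2(x+\sigma y)\frac{(D^k\phi_1(y))^2}{\phi_1(y)}\,dy.$$
Then $\int E^2\lesssim\|\Delta\|_2^2$.

We have $D^k\phi_{\sqrt2}=\phi_1*D^k\phi_1$ and $(\phi_1*f^2)(y)=(\phi_\sigma*p)(x+\sigma y)$. For $|k|\le2r$, the Cauchy–Schwarz inequality therefore gives
$$\Big|\int(f^2-h^2)D^k\phi_{\sqrt2}\Big|=\Big|\int\{\phi_1*(f^2-h^2)\}D^k\phi_1\Big|\le\sqrt2\,E(x)\Sigma.$$
Replacing $(f,h)$ by $(u,v)$ changes the left side by at most $C\sigma^\beta(\Sigma+\sigma^\beta)$. The resulting integrals are, up to constants, the Hermite coefficients of $u^2-v^2$, a polynomial of degree at most $2r$. Hence
$$\|u-v\|_*\|u+v\|_*\lesssim\|u^2-v^2\|_*\lesssim(E(x)+\sigma^\beta)(\Sigma+\sigma^\beta).$$
The first inequality holds by compactness, since a product of nonzero polynomials is nonzero.

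Because $f,h\ge0$, we have $\|u+v\|_*\ge\Sigma-C\sigma^\beta$. If $\Sigma\ge2C\sigma^\beta$, division gives $\|u-v\|_*\lesssim E(x)+\sigma^\beta$. Otherwise, $\|u-v\|_*\le\|u\|_*+\|v\|_*\lesssim\sigma^\beta$. In both cases,
$$|\sqrt{p(x)}-\sqrt{q(x)}|=|u(0)-v(0)|\lesssim E(x)+\sigma^\beta.$$
Squaring and integrating over $[-\tau,\tau]^d$ proves the first claim.

For $\beta\le2$, write $u(y)=a+e\cdot y$ with $a=\sqrt{p(x)}$. Then
$$\sqrt{(\phi_\sigma*p)(x)}=\|f\|_{L^2(\phi_1)}=(a^2+\|e\|^2)^{1/2}+O(\sigma^\beta).$$
Since $f\ge0$, we have $\lambda\|e\|\le a+C\sigma^\beta\lambda^2$ for all $\lambda\ge1$. Taking $\lambda^2=1+a\sigma^{-\beta}$ gives $\|e\|^2\lesssim\sigma^\beta(a+\sigma^\beta)$. So $\sqrt{\phi_\sigma*p}-\sqrt p=O(\sigma^\beta)$ uniformly. Outside $[-\tau-1,\tau+1]^d$, the mass of $\phi_\sigma*p$ is at most $Ce^{-c/\sigma^2}$. This proves the second claim. ∎

*Proof of the upper bound in Theorem 3.1.* Covering each gate by (F1) gives $\log\mathcal N(\rho,\mathcal F,\|\cdot\|_\infty)\lesssim\rho^{-t_*/\beta_*}$. Suppose that two members of $\mathcal D$ have generators within distance $2\sigma^{\beta+1}$. By (B.1) and Lemma B.1, their Hellinger distance is at most $C\sigma^\beta$. Thus $\log\mathcal N(\epsilon,\mathcal D,d_H)\lesssim\epsilon^{-\kappa/\beta}$.

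Applying (F1) to $\sqrt p$ also gives the bound $\epsilon^{-d/\beta}$. Now use (F2) with $\epsilon\asymp n^{-\beta/(2\beta+d_*)}$. Since $\mathcal D$ is uniformly bounded, the $L^1$ and $L^2$ bounds follow. ∎

**Remark B.1.** Suppose that (Smoothness) is replaced by $p_0\in\mathcal C^\beta(\tau)$. Convolution with a smooth, compactly supported kernel of order $\beta$ gives $\|p-p'\|_1\lesssim\sigma^\beta+\|g-g'\|_\infty/\sigma$. So the $L^1$ entropy is $O(\epsilon^{-d_*/\beta})$, and the estimator of Yatracos (1985) attains $n^{-\beta/(2\beta+d_*)}$ in $L^1$. The lower bound is unchanged, because the densities $p^s$ belong to this class for large $\tau$.

The following oracle inequality is standard in form (see Zhang, 2006).

**Lemma B.2.** *Suppose that the data have density $p$, that $1\le N\le n$, and that $\log(1/\sigma)\lesssim\log n$. For every $g\in\mathcal G(N)$, a sieve MLE satisfies*
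$$\mathbb E\,d_H^2(p_{\hat g,\sigma},p)\le\mathrm{KL}(p,p_{g,\sigma})+CN\log^3n/n.$$

*Proof.* Let $g_1,\dots,g_K$ be a minimal $\rho$-net of $\mathcal G(N)$ with $\rho=\sigma n^{-2}$. Define
$$u_j(x)=\int_0^1\sup_{\|w\|_\infty\le\rho}\phi_\sigma(x-g_j(z)-w)\,dz,\qquad a_j=\int\sqrt{u_jp}.$$
Then $\int u_j=\{1+2\rho/(\sqrt{2\pi}\sigma)\}^d\le1+Cn^{-2}$, and $p_{\hat g,\sigma}\le u_{\hat\jmath}$ for some index $\hat\jmath$.

For each $j$, the variable $a_j^{-n}\prod_i\sqrt{(u_j/p)(X_i)}$ has mean one. Summing over $j$ and applying Jensen's inequality gives
$$n\,\mathbb E(1-a_{\hat\jmath})\le-n\,\mathbb E\log a_{\hat\jmath}\le\log K-\frac12\mathbb E\sum_i\log\frac{u_{\hat\jmath}}p(X_i)\le\log K+\frac n2\mathrm{KL}(p,p_{g,\sigma})+\frac12.$$
Finally, $a_{\hat\jmath}\le1-\frac12d_H^2(p_{\hat g,\sigma},p)+C/n$, and (F4) bounds $\log K$. ∎

The reduction to one latent dimension uses the construction of Bailey and Telgarsky (2018).

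**Lemma B.3.** *Let $Z$ be uniform on $[0,1]$. For each $j\ge1$, there is a ReLU network $\Pi:[0,1]\to[0,1]^{d_0}$ with $O(j)$ layers and $O(j)$ bounded parameters, and a coupling under which $\|\Pi(Z)-U\|_\infty\le2^{-j}$.*

*Proof.* Let $\Lambda(z)=1-|2z-1|$, and set $\Pi(z)=(z,\Lambda^j(z),\dots,\Lambda^{(d_0-1)j}(z))$. The iterate $\Lambda^j$ maps each dyadic interval of length $2^{-j}$ affinely onto $[0,1]$. By induction, $\Pi(Z)$ falls in each dyadic cube of side $2^{-j}$ with probability $2^{-jd_0}$. Let $U$ be uniform on the cube containing $\Pi(Z)$. ∎

*Proof of Theorem 3.2.* Apply (F3) with $\rho=\sigma^{\beta+1}$, for which $\rho^{-t_*/\beta_*}=N$, and Lemma B.3 with $2^{-j}\asymp\rho$. Composing the two networks gives $g\in\mathcal G(N)$ and a coupling with
$$\|g(Z)-g_0(U)\|_\infty\le C\sigma^{\beta+1}. \tag{B.2}$$
By (B.1), $\mathrm{KL}(\phi_\sigma*p_0,p_{g,\sigma})\lesssim\sigma^{2\beta}$. Note also that $N/n=\sigma^{2\beta}$.

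For (ii), the perturbed data have density $\phi_\sigma*p_0$. Lemma B.2 gives
$$\mathbb E\,d_H^2(p_{\hat g,\sigma},\phi_\sigma*p_0)\lesssim\sigma^{2\beta}\log^3n.$$
Since $p_0\in\mathcal H$, the definition of $\hat p$ implies
$$d_H(\phi_\sigma*\hat p,\phi_\sigma*p_0)\le2\,d_H(p_{\hat g,\sigma},\phi_\sigma*p_0).$$
Lemma B.1 completes the proof of (ii).

For (i), the second part of Lemma B.1 gives $d_H(p_0,p_{g,\sigma})\lesssim\sigma^\beta$. If $p_0(x)>0$, then $x=g_0(z_0)$ for some $z_0\in[0,1]^{d_0}$. By (B.2) and the Lipschitz property of $g_0$,
$$p_{g,\sigma}(x)\gtrsim\sigma^{-d}P(\|U-z_0\|_\infty\le\sigma)\ge\sigma^{d_0-d}. \tag{B.3}$$
So (F5) yields $\mathrm{KL}(p_0,p_{g,\sigma})\lesssim\sigma^{2\beta}\log n$, and Lemma B.2 applies. ∎

## C PROOF OF THEOREM 4.1

Every $p_0\in\mathcal D_{\rm inv}$ equals $1/(\det Dg_0)\circ g_0^{-1}$ on the cube. It is therefore Lipschitz there, and bounded above and below, uniformly over the class.

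**Lemma C.1.** *Let $g_0\in\mathcal F$ satisfy (Invertibility). Suppose that $\|\bar g-g_0\|_{C^1}\le\epsilon$ on the cube, and that $\bar g_j(z)=z_j$ whenever $z_j\in\{0,1\}$. For small $\epsilon$, $\bar g$ is a bijection of the cube, and the density $\bar p$ of $\bar g(U)$ satisfies $d_H(\bar p,p_0)\lesssim\epsilon$.*

*Proof.* Write $\bar g=(\mathrm{id}+v)\circ g_0$ with $v=(\bar g-g_0)\circ g_0^{-1}$. Then $\|v\|_{C^1}\le C\epsilon$, and $v_j(x)=0$ when $x_j\in\{0,1\}$. Hence $|v_j(x)|\le C\epsilon\min(x_j,1-x_j)$, so $\mathrm{id}+v$ maps the cube into itself. It is injective because $v$ is a contraction, and surjective by the Poincaré–Miranda theorem. The identity
$$\bar p(x+v(x))\det(I+Dv(x))=p_0(x)$$
gives $\|\bar p-p_0\|_\infty\lesssim\epsilon$, and the claim follows. ∎

Since $\beta_i\ge2$, all gates have Lipschitz gradients. By the chain rule, changing every gate by at most $\epsilon\le1$ in $C^1$ changes the composition by $O(\epsilon)$ in $C^1$.

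*Upper bound.* Apply (F1) to each gate and to its first derivatives. The $C^1$ entropy of $\mathcal F$ is then $O(\epsilon^{-\kappa'})$. By Lemma C.1, the same bound holds for the Hellinger entropy of $\mathcal D_{\rm inv}$. Now (F2) gives the rate $n^{-1/(2+\kappa')}$.

*The sieve MLE.* Let $\epsilon=n^{-1/(2+\kappa')}$, so that $N=\epsilon^{-\kappa'}$. On $[-\tau-1,\tau+1]^{t_i}$, a gate of layer $i$ is approximated in $C^1$ within $\epsilon$ by a tensor-product spline of degree $\lceil\beta_i\rceil$. The spline has uniform knots and $O(\epsilon^{-t_i/(\beta_i-1)})$ bounded B-spline coefficients (Schumaker, 2007, Chapter 12).

Let $\tilde g$ be the composition of these splines. Correct its boundary values by setting
$$\bar g_j(z)=\tilde g_j(z)-(1-z_j)\,\tilde g_j(z|_{z_j=0})-z_j\{\tilde g_j(z|_{z_j=1})-1\}.$$
The same operation leaves $g_0$ unchanged, so $\|\bar g-g_0\|_{C^1}\lesssim\epsilon$, and Lemma C.1 applies.

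Univariate B-splines are linear combinations of powers of ReLUs. Hence $\bar g$ is computed by a circuit of bounded depth and size $O(N)$, built from affine maps, ReLUs and products. All its coefficients and values are bounded by a power of $n$.

For any fixed $C$, a ReLU network of size $O(\log n)$ computes a product on $[-n^C,n^C]^2$ within $n^{-C}$ (Yarotsky, 2017, Proposition 3). Replace every product in this way, with sufficiently high accuracy, and use Lemma B.3. We obtain $g\in\mathcal G(N)$ and a coupling with $\|g(Z)-\bar g(U)\|_\infty\le Cn^{-2}$.

Let $\sigma=1/n$. Since $p_0$ is Lipschitz on the cube, $d_H^2(p_0,\phi_\sigma*p_0)\le\|p_0-\phi_\sigma*p_0\|_1\lesssim\sigma$. Convolution does not increase $d_H$, so (B.1) gives
$$d_H(p_0,p_{g,\sigma})\le d_H(p_0,\phi_\sigma*p_0)+d_H(p_0,\bar p)+C/n\lesssim\epsilon.$$
The map $\bar g$ is Lipschitz and onto the cube, so $p_{g,\sigma}\ge c$ there, as in (B.3). By (F5), $\mathrm{KL}(p_0,p_{g,\sigma})\lesssim\epsilon^2$. Lemma B.2 then gives the stated bound.

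*Lower bound.* Let layer $i$ attain $\kappa'$. Put $t=t_i$, $\alpha=\beta_i-1$ and $\delta=1/\lceil n^{1/(2\alpha+t)}\rceil$. Take a nonzero $\varphi\in C_c^\infty((0,1)^t)$. For $a\in\{0,\dots,\delta^{-1}-1\}^t$ and $\omega_a\in\{0,1\}$, define
$$g_\omega(z)=z+c_0\delta^{\beta_i}\sum_a\omega_a\,\varphi\big((z_1,\dots,z_t)/\delta-a\big)\,e_1.$$
This map needs one gate in layer $i$, with identity gates elsewhere, all multiplied by fixed cutoffs. For small $c_0$ and large $\tau$, it belongs to $\mathcal F$ and satisfies (Invertibility).

The map $g_\omega$ preserves each cylinder $\delta(a+[0,1]^t)\times[0,1]^{d-t}$, and the density on that cylinder depends only on $\omega_a$. By a change of variables, switching $\omega_a$ changes the density by $c_0\|\partial_1\varphi\|_1\delta^{\alpha+t}$ in $L^1$. The corresponding squared Hellinger distance is at most
$$c_0^2\|\partial_1\varphi\|_2^2\,\delta^{2\alpha+t}\le c_0^2\|\partial_1\varphi\|_2^2/n.$$
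For small $c_0$, Assouad's lemma over the $\delta^{-t}$ cylinders bounds the $L^1$ risk on the cube below by a multiple of $\delta^\alpha\asymp n^{-1/(2+\kappa')}$. The Hellinger and $L^2$ bounds follow. ∎
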